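\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{A short proof of Usher's formula for the Hofer distance between closed subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Usher showed in \cite{U15} that the Hofer distance between two closed subsets of a symplectic manifold can be computed from the oscillations of Hamiltonians on the first subset alone. We give a direct proof, which consists of flattening the Hamiltonian at the values that it takes on that subset. The same proof shows that the oscillation may be replaced by the Lebesgue measure of this set of values.
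\end{abstract}

\maketitle

The purpose of this note is to give a short proof of the main theorem of \cite{U15}, for arbitrary closed subsets of arbitrary symplectic manifolds. The first section contains the proof (see Theorem \ref{main}), which needs only one bump function on the plane and the chain rule. The second section reads off from it a somewhat sharper formula (Proposition \ref{measure}), and notes that the same construction also gives the older formula in which the subset moves with the flow.

\section{Flattening the Hamiltonian}

Hofer's norm \cite{Ho} induces a pseudometric on the Hamiltonian orbit of any closed subset $A$ of a symplectic manifold. This was studied by Chekanov \cite{Ch} for Lagrangian submanifolds and by Usher \cite{U14} in general. Its definition involves the oscillation of a Hamiltonian over the whole manifold. However, certain energy-capacity inequalities in \cite{BM} and \cite{HLS15a} involve only the oscillation over $A$, and Usher accounted for this by proving that the two notions of oscillation lead to the same pseudometric \cite[Theorem 1.3]{U15}.

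His argument has three steps. A Hamiltonian is normalized so as to vanish somewhere on the moving image of $A$, with three cases according to the compactness of $A$ and of the manifold \cite[Lemma 1.1]{U15}. It is then cut off near that moving image \cite[Proposition 1.2]{U15}. Finally, the moving image is traded for $A$ itself by passing to the inverse of the time-reversed isotopy. This last device has come to be called Usher's trick \cite{Sh}, and the later treatments that I know of either quote the theorem or reuse the trick (see for instance \cite{AI}).

The proof below uses none of these steps. We compose $H_t$ with a function of one variable whose derivative vanishes on $H_t(A)$. The flow of the resulting Hamiltonian does not move $A$, and the change in the Hamiltonian is about as large as the set $H_t(A)$. The germ of this idea is in Usher's own work: for a Hamiltonian that \emph{vanishes} on a subset, he composes with a function that is flat near zero in order to show that a distance or an energy is zero (\cite[Proposition 2.2]{U15}, \cite[Proposition 2.3]{U19}; compare \cite[Lemma 4.3]{U14}). Our observation is that a time-dependent version of that construction proves the whole theorem.\footnote{A related step appears in \cite{HLS15b}, where cutoff functions on the manifold are used to make a Hamiltonian constant on given open sets, at a cost controlled by its oscillation there.}

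Our notation follows \cite{U15}. Let $(M,\omega)$ be a symplectic manifold without boundary. A \emph{Hamiltonian} is a smooth, compactly supported function $H\co[0,1]\times M\to\R$. We put $H_t=H(t,\cdot)$, define $X_{H_t}$ by $\omega(\cdot,X_{H_t})=dH_t$, and write $\phi_H^t$ for the flow of this vector field starting at the identity. The maps $\phi_H^1$ form the group $Ham(M,\omega)$. For a nonempty closed set $B\subset M$ let $\osc_B H_t=\max_B H_t-\min_B H_t$. The Hofer norm is
\[
\|\phi\|=\inf\left\{\left.\int_0^1\osc_M H_t\,dt\,\right|\,\phi_H^1=\phi\right\}.
\]
If $A\subset M$ is closed and nonempty, $\mathcal L(A)$ denotes its orbit under $Ham(M,\omega)$, and for $A_0,A_1\in\mathcal L(A)$ we set
\[
\delta(A_0,A_1)=\inf\{\|\phi\|\mid\phi\in Ham(M,\omega),\ \phi(A_0)=A_1\}.
\]

The only property of the Hofer norm that we need is the following textbook one. We include its proof for completeness.

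\begin{lemma}\label{lip}
Any two Hamiltonians $G,H$ satisfy
\[
\|\phi_H^1\circ(\phi_G^1)^{-1}\|\leq\int_0^1\osc_M(H_t-G_t)\,dt.
\]
\end{lemma}

\begin{proof}
By the chain rule, the isotopy $(\phi_G^t)^{-1}\circ\phi_H^t$ is generated by $(H_t-G_t)\circ\phi_G^t$. Its conjugate by $\phi_G^1$ ends at $\phi_H^1\circ(\phi_G^1)^{-1}$ and is generated by $(H_t-G_t)\circ\phi_G^t\circ(\phi_G^1)^{-1}$, which has the same oscillation over $M$ as $H_t-G_t$.
\end{proof}

\begin{theorem}[{\cite[Theorem 1.3]{U15}}]\label{main}
If $A_0,A_1\in\mathcal L(A)$, then
\[
\delta(A_0,A_1)=\inf\left\{\left.\int_0^1\osc_{A_0}H_t\,dt\,\right|\,\phi_H^1(A_0)=A_1\right\}.
\]
\end{theorem}

\begin{proof}
The inequality ``$\geq$'' holds because $\osc_M H_t\geq\osc_{A_0}H_t$. For the other one, let $\phi_H^1(A_0)=A_1$ and let $\ep>0$. The set
\[
S=\{(t,H(t,a))\mid a\in A_0,\ (t,a)\in\supp H\}\subset\R^2
\]
is compact, and its slice at time $t$ lies in $H_t(A_0)$, so $\area(S)\leq\int_0^1\osc_{A_0}H_t\,dt$. Take a smooth bump function $\chi\co\R^2\to[0,1]$ which equals $1$ on $S$ and is supported in a neighborhood of $S$ of area less than $\area(S)+\ep$. Define
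\begin{equation}\label{flat}
G(t,m)=H(t,m)-\int_0^{H(t,m)}\chi(t,s)\,ds.
\end{equation}
This function is smooth and vanishes wherever $H$ does, so it is a Hamiltonian.

We have $dG_t=(1-\chi(t,H_t))\,dH_t$. At a point $a\in A_0$, the first factor is zero if $(t,a)\in\supp H$, and the second is zero otherwise. So the flow of $G$ fixes every point of $A_0$, and hence $\phi_H^1\circ(\phi_G^1)^{-1}$ sends $A_0$ to $A_1$.

By (\ref{flat}), any two values of $H_t-G_t$ differ by the integral of $\chi(t,\cdot)\geq0$ over an interval. Lemma \ref{lip} therefore gives
\begin{equation}\label{est}
\delta(A_0,A_1)\leq\|\phi_H^1\circ(\phi_G^1)^{-1}\|\leq\int_0^1\!\!\int_\R\chi(t,s)\,ds\,dt<\area(S)+\ep.
\end{equation}
As $\ep$ was arbitrary, $\delta(A_0,A_1)\leq\area(S)\leq\int_0^1\osc_{A_0}H_t\,dt$.
\end{proof}

\begin{remark}
The compactness of $A$ or of $M$ never comes up because we cut off the differential of $H_t$, and not $H_t$ itself. Multiplying $H_t$ by a cutoff function introduces the value $0$, which may be far from $H_t(A_0)$; this is the reason for the normalization in \cite{U15}. In (\ref{flat}) the position of $H_t(A_0)$ on the real line is irrelevant.
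\end{remark}

As in \cite[Corollary 1.6]{U15}, this yields the strengthened form of the energy-capacity inequalities. For $U\subset M$ let $e(A,U)$ be the infimum of $\|\phi\|$ over those $\phi\in Ham(M,\omega)$ for which $\phi(A)$ misses $\bar U$. The case $U=A$ is the displacement energy.

\begin{cor}
For every $U\subset M$,
\[
e(A,U)=\inf\left\{\left.\int_0^1\osc_A H_t\,dt\,\right|\,\phi_H^1(A)\cap\bar U=\varnothing\right\}.
\]
\end{cor}

\begin{proof}
Again ``$\geq$'' is clear. If $\phi_H^1(A)$ misses $\bar U$, then $e(A,U)\leq\delta(A,\phi_H^1(A))$, and Theorem \ref{main} bounds the latter by $\int_0^1\osc_A H_t\,dt$.
\end{proof}

\section{Measuring the set of values}

The quantity that actually appears in (\ref{est}) is the area of a subset of the time-energy plane. It is reminiscent of the shadow of a Lagrangian cobordism in the sense of Cornea and Shelukhin \cite{CS}, although $S$ records the values of $H$ on the fixed set $A_0$ and none of its holes are filled in. Keeping this area gives the following refinement, which I have not found in the literature. Let $\mu$ denote Lebesgue measure on $\R$.

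\begin{prop}\label{measure}
Let $A_0\in\mathcal L(A)$, let $H$ be a Hamiltonian, and let $\ep>0$. Then some $\psi\in Ham(M,\omega)$ satisfies
\[
\psi|_{A_0}=\phi_H^1|_{A_0}\qquad\mbox{and}\qquad\|\psi\|<\int_0^1\mu(H_t(A_0))\,dt+\ep.
\]
Consequently, for $A_0,A_1\in\mathcal L(A)$,
\[
\delta(A_0,A_1)=\inf\left\{\left.\int_0^1\mu(H_t(A_0))\,dt\,\right|\,\phi_H^1(A_0)=A_1\right\}.
\]
\end{prop}

\begin{proof}
Take $S$ and $G$ as in the proof of Theorem \ref{main}, and let $\psi=\phi_H^1\circ(\phi_G^1)^{-1}$. We saw that $\phi_G^1$ is the identity on $A_0$ and that $\|\psi\|<\area(S)+\ep$. The slice of $S$ at time $t$ differs from $H_t(A_0)$ by at most the point $0$, so Fubini's theorem gives $\area(S)=\int_0^1\mu(H_t(A_0))\,dt$. This proves the first assertion, and with it ``$\leq$'' in the second. The reverse inequality follows from $\mu(H_t(A_0))\leq\osc_M H_t$.
\end{proof}

\begin{remark}
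When $A_0$ is connected, $H_t(A_0)$ is an interval and its measure is just $\osc_{A_0}H_t$. For disconnected sets the new bound can be much smaller. If $A_0$ is a union of nonempty closed sets $B_1,\ldots,B_k$, we obtain
\[
\delta(A_0,\phi_H^1(A_0))\leq\sum_{j=1}^k\int_0^1\osc_{B_j}H_t\,dt,
\]
however far apart the values of $H_t$ on the different $B_j$ may be.
\end{remark}

\begin{remark}
The formula with $\osc_{\phi_H^t(A_0)}H_t$ in place of $\osc_{A_0}H_t$ (\cite[Proposition 1.2]{U15}; see \cite{AS} for the Lagrangian case) was not used above, but it comes from the same construction. Replace $S$ by the compact set
\[
S'=\{(t,H(t,m))\mid m\in\phi_H^t(A_0),\ (t,m)\in\supp H\},
\]
choose $\chi$ accordingly, and let $F(t,m)=\int_0^{H(t,m)}\chi(t,s)\,ds$. Then $dF_t=dH_t$ at each point of $\phi_H^t(A_0)$, so $\phi_F^t$ and $\phi_H^t$ agree on $A_0$ by uniqueness of integral curves. Moreover
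\[
\int_0^1\osc_M F_t\,dt<\area(S')+\ep\leq\int_0^1\osc_{\phi_H^t(A_0)}H_t\,dt+\ep,
\]
which gives the nontrivial inequality in that formula.
\end{remark}

\end{document}
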